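\documentclass[aps,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title{Thermodynamics of stationary black holes in shift-symmetric Horndeski and beyond Horndeski gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the horizon term of the first law in shift-symmetric Horndeski and beyond Horndeski theories, for a stationary scalar field whose gradient is finite at the horizon but need not be smooth there. The black hole may be non-homogeneous, charged, distorted or rotating. If the scalar is constant along the horizon and its kinetic term $X$ does not vanish there, then $\delta\cS=4\pi Z\,\delta A$, and $Z=G_4-2XG_{4X}-4X^2F_4$ is constant on the horizon. In parity-symmetric theories obeying one non-degeneracy condition, the field equations force the scalar to be constant on any horizon where its normal derivative has no zeros. Charged spherical black holes of parity-symmetric theories either obey an area law or have no entropy conjugate to the Hawking temperature. Parity-violating couplings generically restore this entropy, which we give as a quadrature of the coupling functions. In four-dimensional Einstein-scalar-Gauss-Bonnet gravity the scalar can vary along the horizon, and we find $\cS=4\pi A-96\pi^2\alpha\ln(\det{}'\Delta/A)$ for a horizon of any shape, where $\Delta$ is its Laplacian.
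\end{abstract}

\maketitle

\section{Introduction}

Horndeski gravity \cite{Horndeski} and its beyond Horndeski extension \cite{GLPV} are a standard setting for the study of black holes with scalar hair. Many exact solutions are known in the shift-symmetric sector \cite{Rinaldi,KT,LuPang,BCKL}. In most of those with a static scalar, the kinetic term $X=-\frac12\partial_\mu\phi\,\partial^\mu\phi$ has a non-zero limit at the horizon. The scalar then grows linearly with the proper distance from the bifurcation surface and is not differentiable on it. The derivation of Wald's entropy formula \cite{Wald,IW} assumes smooth fields, so it does not apply.

Feng, Liu, L\"u and Pope showed that Wald's formula does fail for the kinetic coupling model, and added a scalar term to the first law of its charged solutions \cite{Feng1,Feng2}. Hajian, Liberati, Sheikh-Jabbari and Vahidinia proposed instead to multiply the Hawking temperature by $G_4-2XG_{4X}$, and checked this on five solutions of quartic Horndeski theories \cite{Hajian}. A modified temperature has also been advocated for four-dimensional Gauss-Bonnet gravity \cite{Liska}. Minamitsuji and Maeda obtained the surface charge of spherical Horndeski black holes and studied its integrability in the presence of electric charge \cite{MM}. A recent decomposition of the corrections to Wald's entropy \cite{LiuWald} is also restricted to spherical symmetry, and takes integrability as a hypothesis. Particular rotating solutions of other non-minimally coupled theories are treated in \cite{Chen,LiuRot}.

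The work closest to ours is that of Bakopoulos and Karakasis \cite{BK}. With Euclidean methods they found the entropy variation of any shift-symmetric beyond Horndeski theory, for neutral spherical black holes that are homogeneous ($g_{tt}g_{rr}=-1$). They deduced the area law for such black holes in parity-symmetric theories. For non-homogeneous metrics they met an additional boundary term, and concluded that one must solve the field equations to know whether it contributes.

In this work we drop homogeneity, neutrality, spherical symmetry and staticity. Our general result is the entropy variation (\ref{master}). From it we obtain the following.
\begin{enumerate}
\item If the scalar is constant along the horizon, the variation reduces to $4\pi Z\delta A$ for arbitrary couplings, with $Z$ constant on the horizon, Eq.~(\ref{uniformlaw}). In particular, the additional term of \cite{BK} does not contribute, and the first law proposed in \cite{Hajian} holds.
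\item In non-degenerate parity-symmetric theories the constancy of the scalar follows from the field equations, Eq.~(\ref{elliptic}).
\item The existence of an entropy, and its value, can be read off the couplings without solving the field equations, Eqs.~(\ref{Seven}) and (\ref{Sodd}).
\item In four-dimensional Gauss-Bonnet gravity the entropy depends on the shape of the horizon, Eq.~(\ref{Sdet}). The known logarithmic formula is its extreme value at fixed area.
\end{enumerate}

Section \ref{sec2} introduces the theories, our assumptions and the Euclidean boundary term. Section \ref{sec3} treats spherical black holes, with and without parity symmetry. Section \ref{sec4} contains the general analysis and Section \ref{sec5} applies it to specific theories. We conclude in Section \ref{sec6}.

\section{Theoretical Framework}\label{sec2}

\subsection{The action}

We use the conventions of \cite{BK}, in which General Relativity is $G_4=1$ and has entropy $4\pi A$, and we add a Maxwell field $\mathcal F=d\mathcal A$. In terms of generalized Kronecker deltas, the Lagrangian is
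\begin{align}
L={}&G_2-G_3\Box\phi+G_4R+G_{4X}\,\delta^{\mu\nu}_{\alpha\beta}\phi_\mu^\alpha\phi_\nu^\beta
+G_5G^{\mu\nu}\phi_{\mu\nu}-\tfrac16G_{5X}\,\delta^{\mu\nu\lambda}_{\alpha\beta\gamma}\phi_\mu^\alpha\phi_\nu^\beta\phi_\lambda^\gamma\nonumber\\
&-F_4\,\delta^{\mu\nu\lambda}_{\alpha\beta\gamma}\phi_\mu\phi^\alpha\phi_\nu^\beta\phi_\lambda^\gamma
-F_5\,\delta^{\mu\nu\lambda\tau}_{\alpha\beta\gamma\delta}\phi_\mu\phi^\alpha\phi_\nu^\beta\phi_\lambda^\gamma\phi_\tau^\delta-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}.\label{action}
\end{align}
Here $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, and the couplings depend on $X$ only. We will not need the degeneracy condition that relates $F_4$ and $F_5$. We define
\begin{equation}
Z=G_4-2XG_{4X}-4X^2F_4,\qquad y=\sqrt{-2X}.
\end{equation}

Where $X<0$, the level sets of $\phi$ (the leaves) have unit normal $n_\mu=\phi_\mu/y$. Let $K_{\mu\nu}$ be their extrinsic curvature, $\cR$ and $\cG_{\mu\nu}$ their intrinsic Ricci scalar and Einstein tensor, and
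\begin{equation}
e_2=K^2-K^\mu_\nu K^\nu_\mu,\qquad e_3=K^3-3KK^\mu_\nu K^\nu_\mu+2K^\mu_\nu K^\nu_\lambda K^\lambda_\mu=6\det K.
\end{equation}
Up to a total derivative, the scalar-tensor part of (\ref{action}) equals
\begin{gather}
\hat L=G_2+A_3K+Ze_2+G_4\cR+A_5e_3+B_5\,\cG^{\mu\nu}K_{\mu\nu},\label{foliated}\\
A_{3X}=-yG_{3X},\qquad B_{5X}=yG_{5X},\qquad A_5=-\tfrac16y^3G_{5X}-y^5F_5.\nonumber
\end{gather}
This is the identity of Gleyzes, Langlois, Piazza and Vernizzi \cite{GLPV0,GLPV}, written for a spacelike normal. The derivative of $\hat L$ with respect to the explicit $X$ is
\begin{equation}
\hat L_X=G_{2X}+y\left(G_{5X}\cG^{\mu\nu}K_{\mu\nu}-G_{3X}K\right)+Z_Xe_2+G_{4X}\cR+A_{5X}e_3.\label{LX}
\end{equation}
The variation $\delta g_{\mu\nu}=2\epsilon\,n_\mu n_\nu$ preserves the metric of the leaves and gives $\delta\sqrt{-g}=\epsilon\sqrt{-g}$, $\delta X=-2\epsilon X$ and $\delta K_{\mu\nu}=-\epsilon K_{\mu\nu}$. The corresponding field equation is
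\begin{equation}
G_2-Ze_2+G_4\cR-2A_5e_3+T_{\mu\nu}n^\mu n^\nu=2X\hat L_X,\label{normal}
\end{equation}
where $T_{\mu\nu}$ is the Maxwell stress tensor.

\subsection{The black holes}

We write the metric in coordinates in which $\partial_t$ generates the horizon,
\begin{equation}
ds^2=-a^2dt^2+h_{ij}(dx^i+b^idt)(dx^j+b^jdt),
\end{equation}
and take all fields, including $\phi$, independent of $t$. We allow two cases. In the static case $b=0$ and no spatial symmetry is assumed. In the circular case all fields are axisymmetric and $b$ is proportional to the axial Killing vector.

Near the horizon we use the proper distance $\rho$ from it, so that $h=d\rho^2+\sigma_{AB}dx^Adx^B$. The horizon section $\Sigma=\{\rho=0\}$ is closed, connected and orientable. It has area $A$, Gaussian curvature $\cK$ and Euler number $\chi$. We assume that the fields are smooth functions of $(\rho,x^A)$ for $\rho\ge0$, with
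\begin{equation}
a=\kappa\rho+O(\rho^2),\qquad \partial_\rho\sigma_{AB}=O(\rho),\qquad b^i=O(\rho^2),\qquad\mathcal A_t=O(\rho^2),\label{regular}
\end{equation}
where the surface gravity $\kappa>0$ is a constant. We also assume that the couplings are smooth at the values that $X$ takes. Variations $\delta$ are tangent to smooth families of such solutions of a fixed theory.

A prime denotes $\partial_\rho$, and $D_A$ is the covariant derivative of $\sigma$. We set
\begin{equation}
p=\phi',\qquad u_A=D_A\phi,\qquad H_{AB}=D_AD_B\phi,\qquad H=H^A_A,\qquad k_{AB}=\tfrac12\sigma'_{AB},
\end{equation}
so that $y^2=p^2+u^2$. A scalar that is smooth at the bifurcation surface has $p=0$ on $\Sigma$. The solutions that motivate this work have $p\neq0$. We call a horizon \emph{uniform} if $\phi$ is constant on $\Sigma$ and $p$ has no zeros on $\Sigma$. Every spherical horizon with $X\ne0$ is uniform. The symbol $\oint$ includes the area element, and a subscript $h$ denotes a value on $\Sigma$.

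\subsection{Euclidean action and boundary term}\label{secXi}

Let $\cL=a\sqrt h\,L$. On shell its variation is a spatial divergence, $\delta\cL=\partial_i\theta^i(\delta)$. Invariance under rescalings of $t$ makes $\cL$ homogeneous of degree one in $(a,b,\mathcal A_t)$. Hence $\cL=\partial_iQ^i$ on shell, where $Q^i$ is $\theta^i$ evaluated on the rescaling $\delta(a,b,\mathcal A_t)=(a,b,\mathcal A_t)$. It follows that
\begin{equation}
\Xi=\int\left(\theta^i-\delta Q^i\right)d^2x_i\label{Xi}
\end{equation}
has the same value on all closed surfaces that surround the horizon. This is the Hamiltonian surface term of \cite{RT,IW}.

The Euclidean action is $\mathcal I_E=-\beta\int(\cL-\partial_iQ^i)\,d^3x+\mathcal B$, with $\beta=1/T=2\pi/\kappa$. It is stationary when $\delta\mathcal B=\beta\,\Xi|_\infty-\beta\,\Xi|_\Sigma$. As in \cite{BK}, comparison with the grand canonical free energy gives
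\begin{equation}
\Xi|_\infty=\delta\mathcal M-\Omega\,\delta\mathcal J-\Phi\,\delta\mathcal Q,\qquad \delta\cS=\frac{2\pi}{\kappa}\,\Xi|_\Sigma,\label{firstlaw}
\end{equation}
and the first law is the equality $\Xi|_\infty=\Xi|_\Sigma$. The existence of the mass, angular momentum and charge is a question about fall-off at infinity, and our horizon results do not depend on it. Note that $\delta\cS$ is a one-form on the space of solutions. An entropy exists, locally, if and only if this form is closed.

We will use four properties of $\Xi$.

(a) Adding a covariant total derivative to $L$ shifts $\theta^i$ and $\delta Q^i$ equally. It leaves $\Xi$ unchanged, even off shell.

(b) $\Xi$ vanishes when $\delta$ is the Lie derivative along a spatial vector field. Indeed, we can cut the vector field off away from the surface, and then move the surface to a region where the variation is zero.

(c) The Maxwell term does not contribute on $\Sigma$. Its contributions are proportional to $\mathcal A_t$, $\delta\mathcal A_t$ or $a\mathcal F^{\rho A}$, which vanish there by (\ref{regular}).

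(d) On the shift $\delta\phi=1$, $\Xi$ equals the conserved scalar flux $\cN$. In a region foliated by leaves with closed spatial sections around the horizon,
\begin{equation}
\cN=-s\oint_{\rm leaf}a\,y\,\hat L_X,\qquad s=\mathrm{sign}\,p.\label{flux}
\end{equation}
To see this, take $\delta\phi=\epsilon(\phi)$ with $d\epsilon/d\phi$ supported in the region. This only relabels the leaves, so $\delta\hat L=-y^2\hat L_X\,d\epsilon/d\phi$. The integral of $\delta\cL$ equals $\cN$ times the change of $\epsilon$ across the region. The coarea formula and the arbitrariness of $\epsilon$ then give (\ref{flux}).

\section{Thermodynamics of Spherical Black Holes}\label{sec3}

We begin with $\sigma=r(\rho)^2d\Omega^2$ and $X_h\neq0$, without assuming homogeneity. We take $p>0$; the other sign amounts to reversing $G_3$, $G_5$ and $F_5$. The leaves have $K^\mu_\nu=\mathrm{diag}(a'/a,r'/r,r'/r)$ and $\cR=2/r^2$, and the only non-zero component of $\cG^\mu_\nu$ is $\cG^t_t=-1/r^2$. Then (\ref{foliated}) gives
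\begin{equation}
ar^2\hat L=a\left(r^2G_2+2G_4+2A_3rr'+2Zr'^2\right)+a'\pi_a,\qquad \pi_a=r^2A_3-B_5+4Zrr'+6A_5r'^2.
\end{equation}

Since $r'=O(\rho)$, both $e_2$ and $e_3$ are bounded at the horizon. By (\ref{normal}) so is $\hat L_X$, and the limit $\rho\to0$ of (\ref{flux}) gives $\cN=0$. Applying (\ref{flux}) to the other leaves, we get
\begin{equation}
\hat L_X=0.\label{LXzero}
\end{equation}

As $\cN=0$, we can shift each solution so that $\phi_h=0$ without changing $\Xi$. We then use $\phi$ as the radial coordinate, $d\rho=d\phi/y$. The field $X$ now enters without derivatives, and
\begin{equation}
\Xi=4\pi\left(\pi_r\delta r-a\,\delta\pi_a\right),\qquad\pi_r=2aA_3r+4Z(ar)'+12A_5a'r',
\end{equation}
apart from the Maxwell term. On the horizon $a=0$ and $\pi_r=4\kappa Z_hr_h$. Therefore
\begin{equation}
\delta\cS=4\pi Z_h\,\delta A.\label{spherical}
\end{equation}
This equals the contribution of the metric boundary term of \cite{BK}, in which $G_5$ and $F_5$ are multiplied by a factor that vanishes at the horizon. Under our assumptions, the boundary term of $X$ left undetermined there thus never contributes to the entropy. To integrate (\ref{spherical}) we need $X_h$, and here parity matters.

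\subsection{Shift and Parity Symmetric Theories}\label{seceven}

Let $G_3=G_5=F_5=0$, and let the electric field be $q/r^2$, so that $T_{\mu\nu}n^\mu n^\nu=-2q^2/r^4$. Equations (\ref{LXzero}) and (\ref{normal}) become
\begin{equation}
G_{2X}+Z_Xe_2+\frac{2G_{4X}}{r^2}=0,\qquad G_2-Ze_2+\frac{2G_4}{r^2}-\frac{2q^2}{r^4}=0.
\end{equation}
Eliminating $e_2$, we find
\begin{equation}
r^4(ZG_2)_X+2r^2(ZG_4)_X=2q^2Z_X,\label{algebraic}
\end{equation}
whose neutral case is known \cite{KT,BCKL}. For $q=0$ and $(ZG_2)_X\neq0$ it gives the area as a function of $X_h$, and
\begin{equation}
\cS=-32\pi^2\int^{X_h}Z\;d\!\left[\frac{(ZG_4)_X}{(ZG_2)_X}\right],\qquad A=-8\pi\frac{(ZG_4)_X}{(ZG_2)_X}\bigg|_{X_h}.\label{Seven}
\end{equation}

Now consider a connected family in which $r_h$ and $q\neq0$ vary independently. Suppose that $Z_X(X_h)\ne0$ for one member. Near that member, (\ref{algebraic}) expresses $q^2$ as a smooth function of $r_h$ and $X_h$. Differentiating with respect to $q$ at fixed $r_h$ shows that $\partial_qX_h\neq0$. Then $\partial_qZ_h\ne0$ and (\ref{spherical}) is not closed. If instead $Z_X(X_h)=0$ for all members, $Z_h$ is a constant. We conclude that \emph{the charged family has an entropy conjugate to the Hawking temperature if and only if $Z_h$ is constant, in which case $\cS=4\pi Z_hA$ up to a constant}. For Horndeski theories, integrability conditions with charge were studied earlier in \cite{MM}.

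\subsection{Parity Violating Theories}

When $G_3$ or $G_5$ is present, (\ref{LX}) contains $-y(G_{3X}+G_{5X}/r^2)\,a'/a$, and its other terms are bounded. Hence
\begin{equation}
r_h^2\,G_{3X}(X_h)+G_{5X}(X_h)=0,\label{oddspherical}
\end{equation}
as can also be seen from the radial current of Horndeski theory \cite{MM}. The charge does not appear in (\ref{oddspherical}). On any isolated root, $X_h$ is a function of $r_h$ alone and (\ref{spherical}) is closed. The parity-violating couplings are absent from $Z$, but they fix its argument, and this makes the entropy exist.

\section{General Thermodynamic Analysis}\label{sec4}

\subsection{The horizon term}

We now evaluate $\Xi$ on $\Sigma$ for any black hole of Section \ref{sec2}, with no condition on $p$ or $u_A$. An index $0$ refers to the unit normal of the time slices. Bars denote the curvature and the derivative of $h$, and $a_{ij}=\bar\nabla_i\bar\nabla_ja$.

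Consider first the terms that do not contain $b$. We have $\phi^0_0=w/a$ with $w=\phi^i\partial_ia$, and
\begin{equation}
R=\bar R-\frac{2a^k_k}{a},\qquad G^0_0=-\frac{\bar R}2,\qquad G_{ij}=\bar G_{ij}+\frac{h_{ij}a^k_k-a_{ij}}a.\label{staticG}
\end{equation}
Each scalar-tensor term of (\ref{action}) is a contraction with a single generalized Kronecker delta, so it carries at most one upper and one lower index $0$. This part of the Lagrangian is therefore linear in $a$:
\begin{equation}
\cL_{\rm st}=\sqrt h\left(aU+wW+M^{ij}a_{ij}\right).\label{Lst}
\end{equation}
Here $U$ is the same Lagrangian evaluated on the three-dimensional fields $(h,\phi)$, and
\begin{align}
M^{ij}&=-2G_4h^{ij}+G_5\left(\phi^k_kh^{ij}-\phi^{ij}\right),\\
W&=-G_3+2G_{4X}\phi^k_k-\tfrac12G_5\bar R-\tfrac12G_{5X}\delta^{ij}_{kl}\phi_i^k\phi_j^l
-2F_4\delta^{ij}_{kl}\phi_i\phi^k\phi_j^l-3F_5\delta^{ijm}_{kln}\phi_i\phi^k\phi_j^l\phi_m^n.\label{W}
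\end{align}
We write $W^{ij}=\partial W/\partial\phi_{ij}$, which is symmetric. Radial derivatives enter through
\begin{equation}
\phi_{\rho\rho}=p',\qquad\phi_{\rho A}=D_Ap-k_A^Bu_B,\qquad\phi_{AB}=H_{AB}+pk_{AB},\label{hess}
\end{equation}
through the same formulas for $a_{ij}$, and through the curvature. Up to terms quadratic in $k_{AB}$, and with $k'=\sigma^{AB}k'_{AB}$,
\begin{equation}
\bar R=2\cK-2k',\quad\bar G_{\rho\rho}=-\cK,\quad\bar G_{\rho A}=D^Bk_{AB}-D_Ak^B_B,\quad\bar G_{AB}=\sigma_{AB}k'-k'_{AB}.\label{curv}
\end{equation}
On $\Sigma$, conditions (\ref{regular}) give
\begin{equation}
a=\delta a=0,\quad k_{AB}=\delta k_{AB}=0,\quad a_{\rho A}=a_{AB}=0,\quad w=\kappa p,\quad w'=\kappa p'+pa''.
\end{equation}
We now collect the boundary terms one field at a time.

\emph{The lapse.} Only the term $M^{\rho\rho}a''$ contributes. It gives $\sqrt\sigma M^{\rho\rho}\delta\kappa$ in $\theta^\rho$ and $\sqrt\sigma M^{\rho\rho}\kappa$ in $Q^\rho$. Since $M^{\rho\rho}=-2G_4+G_5H$, the contribution to $\Xi$ is
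\begin{equation}
\kappa\,\delta\oint(2G_4-G_5H).\label{part1}
\end{equation}

\emph{The metric $\sigma$.} The dependence on $k_{AB}$ survives on $\Sigma$ only in $wW$, in $M^{AB}a_{AB}$ and in $M^{\rho\rho}a''$. These give
\begin{equation}
\oint\left[\kappa p\left(\tfrac12pW^{AB}-W^{\rho A}u^B\right)+\tfrac12\kappa M^{AB}+\tfrac12G_5\,pa''\sigma^{AB}\right]\delta\sigma_{AB}.\label{part2}
\end{equation}
The coefficient of $k'_{AB}$ in (\ref{Lst}) is $\sqrt\sigma\,[a(M^{AB}-G_5p'\sigma^{AB})+wG_5\sigma^{AB}]$. As $\delta k_{AB}=0$ on $\Sigma$, only its radial derivative contributes, and it gives
\begin{equation}
-\tfrac12\oint\left[\kappa M^{AB}+G_5\,pa''\sigma^{AB}+\kappa p\,G_5'\,\sigma^{AB}\right]\delta\sigma_{AB},\qquad G_5'=G_{5X}X'.\label{part3}
\end{equation}
The terms with $M^{AB}$ and $a''$ cancel between (\ref{part2}) and (\ref{part3}).

\emph{The scalar.} Let $P^{ij}=\partial(aL)/\partial\phi_{ij}$. The boundary term is $\oint(P^{\rho i}\partial_i\delta\phi+j\,\delta\phi)$, where
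\begin{equation}
j=\frac{\partial(aL)}{\partial\phi_\rho}-\bar\nabla_iP^{\rho i}\label{j}
\end{equation}
is the density of the flux $\cN$. The Hessian in $M^{ij}$ adds $G_5(h^{\rho i}a^k_k-a^{\rho i})$ to $P^{\rho i}$, and this vanishes on $\Sigma$. Hence $P^{\rho i}=\kappa pW^{\rho i}$ there.

\emph{Rotation.} Write $b^i=a^2c^i$, where $c^i$ is smooth by (\ref{regular}). Up to a sign, the extrinsic curvature of the time slices is the traceless tensor
\begin{equation}
C_{ij}=\tfrac12a\,\Lie_ch_{ij}+c_i\partial_ja+c_j\partial_ia.
\end{equation}
On $\Sigma$ its only components are $C_{\rho A}=\omega_A\equiv\kappa c_A$. Rotation adds $\phi_{0i}=\pm C_{ij}\phi^j$ to the Hessian. By the Gauss, Codazzi and Ricci equations, it adds to the Riemann tensor terms of the form $CC$, $\bar\nabla C$ and $a^{-1}\Lie_bC$. All of these are polynomial in $a$, $c$ and their derivatives. The Kronecker structure then gives
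\begin{equation}
\cL-\cL_{\rm st}=\sqrt h\left(aU_{\rm rot}+\tfrac12wG_5C_{ij}C^{ij}\right)\label{Lrot}
\end{equation}
for the scalar-tensor part, where $U_{\rm rot}$ is smooth up to $\Sigma$ and does not contain $\sigma''_{AB}$. In (\ref{Lrot}), the quantities $\sigma'_{AB}$, $a''$, $p'$ and $c'$ always come with a factor $a$, and $c''$ comes with a factor $a^2$. Every boundary term of (\ref{Lrot}) thus contains $a$, $\delta a$ or $\delta\phi$. On $\Sigma$, rotation can therefore change only the value of $j$.

Adding the contributions, and using $\delta u^A=\sigma^{AB}(D_B\delta\phi-u^C\delta\sigma_{BC})$, we obtain our general result:
\begin{equation}
\boxed{\begin{aligned}
\frac{\delta\cS}{2\pi}={}&\delta\oint\left(2G_4-G_5H\right)+\frac1\kappa\oint j\,\delta\phi\\
&+\oint p\left[W^{\rho\rho}\delta p+W^\rho{}_A\,\delta u^A+\tfrac12\left(pW^{AB}-G_5'\sigma^{AB}\right)\delta\sigma_{AB}\right].
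\end{aligned}}\label{master}
\end{equation}

In Horndeski theories even $j$ is unaffected by rotation. By (\ref{j}), its rotational part is
\begin{equation}
j_{\rm rot}=\kappa\left[(G_5-p^2G_{5X})\,\omega^2-\partial U_{\rm rot}/\partial\phi_{\rho\rho}\right].
\end{equation}
The surfaces of constant $\rho$ have mixed extrinsic curvature $\pm\omega_A$, so their Gauss equation shows that rotation adds $\omega^2$ to $G_{\rho\rho}$. This contributes $G_5\omega^2$ to $\partial U_{\rm rot}/\partial\phi_{\rho\rho}$. The cubic term contributes $G_{5X}\phi^0_A\phi^A_0=-G_{5X}p^2\omega^2$. For $F_4=F_5=0$ there are no other contributions, and
\begin{equation}
j_{\rm rot}=0.\label{jrot}
\end{equation}

\subsection{Uniform horizons}

Consider a family of uniform horizons. We first show that the flux vanishes. With $\varepsilon=|\phi-\phi_h|$, the leaves near $\Sigma$ are graphs $\rho=\varepsilon/|p|+O(\varepsilon^2)$. In terms of $\tau=\varepsilon t$, their metrics converge smoothly to $-\kappa^2p^{-2}d\tau^2+\sigma$. Their intrinsic curvature is therefore bounded, and $\cG^0_0=-\cK+O(\rho)$. Their extrinsic curvature is the projection of $\phi_{\mu\nu}/y$, so (\ref{hess}) gives
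\begin{equation}
K^0_0=s/\rho+O(1),\qquad K_{0A}=O(1),\qquad K_{AB}=O(\rho).
\end{equation}
Thus $e_2$ and $e_3$ are bounded, and by (\ref{normal}) so is $\hat L_X$. The limit $\rho\to0$ of (\ref{flux}), and the coefficient of $1/\rho$ in (\ref{LX}), now give
\begin{equation}
\oint j=\cN=0,\qquad G_{3X}+\cK\,G_{5X}=0\quad\text{on }\Sigma.\label{constraint}
\end{equation}

Since $\delta\phi$ is constant on $\Sigma$, the term with $j$ drops out of (\ref{master}). We also have $u_A=\delta u^A=H_{AB}=0$, so that
\begin{equation}
W^{\rho\rho}=2G_{4X},\qquad W^{AB}=\left(2G_{4X}-G_{5X}p'-2F_4p^2\right)\sigma^{AB},\qquad G_5'=-G_{5X}pp'.
\end{equation}
The terms with $G_{5X}$ cancel. The terms with $\delta p$ cancel too, because $\delta G_4=-G_{4X}p\,\delta p$. What remains is
\begin{equation}
\delta\cS=2\pi\oint\left(G_4+p^2G_{4X}-p^4F_4\right)\sigma^{AB}\delta\sigma_{AB}=2\pi\oint Z\,\sigma^{AB}\delta\sigma_{AB}.\label{Zlocal}
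\end{equation}

Now apply (\ref{Zlocal}) to the Lie derivative along $\eta^A=D^AZ|_\Sigma$, extended independently of $\rho$. This variation preserves all our assumptions, including axisymmetry. Property (b) gives $0=\oint ZD_A\eta^A=-\oint|DZ|^2$. We have shown that
\begin{equation}
\boxed{Z=Z_h\ \text{is constant on }\Sigma,\qquad\delta\cS=4\pi Z_h\,\delta A,}\label{uniformlaw}
\end{equation}
in agreement with the independent derivation of (\ref{spherical}). The first law can then be written as
\begin{equation}
\delta\mathcal M=\frac{Z_h\kappa}{2\pi}\,\delta(4\pi A)+\Omega\,\delta\mathcal J+\Phi\,\delta\mathcal Q.\label{modified}
\end{equation}
For quartic Horndeski theories this is the law proposed in \cite{Hajian}. We see that it holds on all uniform horizons and for all six couplings. The constancy of $Z_h$ is the zeroth law that the modified temperature requires. It is a separate statement from the constancy of $\kappa$, which we assumed and which is studied for Horndeski theories in \cite{Paul}.

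\subsection{Parity symmetry implies uniformity}

Let $G_3=G_5=F_5=0$, and suppose that neither $p$ nor
\begin{equation}
\Gamma=Z_X-2XF_4
\end{equation}
has a zero on $\Sigma$. We show that $\phi$ is then constant on $\Sigma$.

Substituting the Gauss equation $\cR=e_2-2G_{\mu\nu}n^\mu n^\nu$ in (\ref{normal}) gives
\begin{equation}
y^2\,\Gamma\,e_2=2(G_4-2XG_{4X})\,G_{\mu\nu}n^\mu n^\nu+O(1).\label{evennormal}
\end{equation}
The only unbounded component of $K^\mu_\nu$ is $K^0_0=p/(y\rho)+O(1)$, and the spatial trace of $K^\mu_\nu$ is $(y^2h^{ij}-\phi^i\phi^j)\phi_{ij}/y^3$. Together with (\ref{staticG}), to which rotation adds only bounded terms, this gives
\begin{equation}
\rho\,e_2\to\frac{2p}{y^4}\left(y^2h^{ij}-\phi^i\phi^j\right)\phi_{ij},\qquad\rho\,G_{\mu\nu}n^\mu n^\nu\to\frac{a''u^2}{\kappa y^2}
\end{equation}
as $\rho\to0$. By (\ref{hess}), the coefficient of $1/\rho$ in (\ref{evennormal}) is the following equation on $\Sigma$:
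\begin{equation}
\left(y^2\sigma^{AB}-u^Au^B\right)D_AD_B\phi+V^AD_A\phi=0,\qquad
V^A=\left[p'-\frac{(G_4-2XG_{4X})\,a''}{\kappa\,p\,\Gamma}\right]u^A-2pD^Ap.\label{elliptic}
\end{equation}
We read it as a linear equation for $\phi$ with given smooth coefficients. The leading matrix has the positive eigenvalues $p^2$ and $y^2$, and there is no term without derivatives. Since $\Sigma$ is closed and connected, the strong maximum principle \cite{GT} implies that $\phi$ is constant. (The same principle was applied to the surface gravity in \cite{Ghosh}.)

Hence \emph{in a parity-symmetric theory, (\ref{uniformlaw}) holds for all static or circular black holes with $p\,\Gamma\neq0$ on the horizon}. In Horndeski theory $\Gamma=-G_{4X}-2XG_{4XX}$, which vanishes identically only if $G_4$ is a linear combination of $1$ and $\sqrt{-X}$.

\subsection{The entropy of parity-violating theories}

Consider a uniform horizon on which $Z_X\ne0$. The constancy of $Z$ implies that of $X$. If $G_{5X}(X_h)\neq0$, Eq.~(\ref{constraint}) then says that \emph{the horizon has constant curvature}, even if the black hole rotates or is distorted by external sources. In all cases, integrating (\ref{constraint}) over $\Sigma$ gives
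\begin{equation}
A\,G_{3X}(X_h)+2\pi\chi\,G_{5X}(X_h)=0.\label{AX}
\end{equation}
Suppose that for each $A$ the roots of (\ref{AX}) are isolated. Then $X_h$ is constant along any path of solutions of fixed area. Thus $\delta Z_h\wedge\delta A=0$ and the entropy exists. Where $G_{3X}\ne0$ it is
\begin{equation}
\boxed{\cS=-8\pi^2\chi\int^{X_h}Z\;d\!\left(\frac{G_{5X}}{G_{3X}}\right),\qquad A=-2\pi\chi\,\frac{G_{5X}}{G_{3X}}\bigg|_{X_h}.}\label{Sodd}
\end{equation}
The function $\cS(A)$ is independent of $G_2$, $F_5$, the charge and the angular momentum.

\section{Specific Examples}\label{sec5}

\subsection{Smooth scalar fields}

If the metric and the scalar are smooth at the bifurcation surface, then $p=0$ on $\Sigma$. The shift current is bounded, so its flux density $j$, which carries a factor $a$, vanishes as well. Equation (\ref{master}) integrates to $\cS=2\pi\oint(2G_4-G_5D^2\phi)$, the Wald entropy of (\ref{action}). For General Relativity this is $4\pi A$.

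\subsection{The kinetic coupling model}

Take $G_2=X$ and $G_4=g+\lambda X$, with constants $g$ and $\lambda\neq0$. Then $Z=g-\lambda X$ and $\Gamma=-\lambda$, so every horizon on which $p$ has no zeros is uniform. In spherical symmetry, (\ref{algebraic}) gives\footnote{In a parity-symmetric theory, a static solution with $X>0$ is brought to our setting by $\phi\to i\phi$. This reverses the argument of the couplings and leaves $Z_h$ and (\ref{algebraic}) unchanged.}
\begin{equation}
Z_h=\frac g2+\frac{g\lambda}{r_h^2+2\lambda}-\frac{\lambda q^2}{r_h^2(r_h^2+2\lambda)}.
\end{equation}
For $q=0$ we obtain, up to a constant,
\begin{equation}
\cS=2\pi gA+16\pi^2g\lambda\ln|A+8\pi\lambda|.
\end{equation}
With $g=m_p^2/2$ and $\lambda=z/(2m_p^2)$, this is the entropy that \cite{BK} computed from the explicit non-homogeneous metric of \cite{Rinaldi}. When $q$ varies, $Z_h\delta A$ is not closed. The non-integrability found in such models \cite{Feng2,Hajian} is thus an instance of the criterion of Section \ref{seceven}.

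\subsection{Theories related to Lovelock gravity}

Consider the Horndeski theories with
\begin{equation}
G_3=2\gamma\alpha(2n-1)y^{2n},\qquad G_4=1+\alpha y^{2n},\qquad G_{5X}=\frac{4\alpha n}{\gamma}\,y^{2n-4},
\end{equation}
where $n>1$ and $G_2$ is arbitrary. Here $Z=1-\alpha(2n-1)y^{2n}$. For $\chi=2$, Eq.~(\ref{AX}) gives $y_h^2=4\pi/[\gamma^2(2n-1)A]$. Every family of uniform horizons of spherical topology, charged or not, therefore has
\begin{equation}
\cS=4\pi A+4\pi\alpha\,\frac{2n-1}{n-1}\left[\frac{4\pi}{\gamma^2(2n-1)}\right]^nA^{1-n}.
\end{equation}
The neutral spherical case is discussed in \cite{BK}. Our sign of $G_{5X}$ is opposite to the one printed there; it is the sign for which $n=1$ reduces to the theory of the next subsection, and it reproduces their $X_h$. The correction is printed there as a power $A^{2-2n}$, but $X_h\propto1/A$ leads to $A^{1-n}$.

\subsection{Four-dimensional Einstein-scalar-Gauss-Bonnet gravity}

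This theory has $F_4=F_5=0$ and
\begin{equation}
G_2=8\alpha X^2,\qquad G_3=-8\alpha X,\qquad G_4=1+4\alpha X,\qquad G_5=-4\alpha\ln|X|,
\end{equation}
with $\alpha\neq0$. We assume that $p$ has no zeros on $\Sigma$, as in the spherical solution \cite{LuPang}. We do not assume that the horizon is uniform.

By (\ref{jrot}) we need only the static part of the Lagrangian. By property (a) we may use the equivalent form \cite{KYY,LuPang}
\begin{equation}
L=R+\alpha\left[\phi R^2_{\rm GB}+4G^{\mu\nu}\phi_\mu\phi_\nu-4y^2\Box\phi+2y^4\right],
\end{equation}
where $R^2_{\rm GB}$ is the Gauss-Bonnet invariant. For a static metric $aR^2_{\rm GB}=8\bar G^{ij}a_{ij}$. Integrating by parts to remove all derivatives from $a$, we get
\begin{equation}
\cL_{\rm st}\simeq a\sqrt h\left\{\bar R+\alpha\left[8\bar G^{ij}\phi_{ij}+4(\bar G^{ij}+\bar R^{ij})\phi_i\phi_j-4\delta^{ij}_{kl}\phi^k_i\phi^l_j+8\phi^i\phi^j\phi_{ij}+2y^4\right]\right\}.
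\end{equation}
In this form $Q^i=0$, and a boundary term survives on $\Sigma$ only when a radial derivative falls on $a$. Reading off the coefficients of $p'$ and $k'_{AB}$ with (\ref{hess}) and (\ref{curv}), we find
\begin{equation}
\frac\Xi\kappa=2\delta A+\alpha\oint\Big\{\left[4H^{AB}+4u^Au^B+(2p^2-2u^2-4H)\sigma^{AB}\right]\delta\sigma_{AB}+8\left(\cK+H-p^2\right)\delta\phi\Big\}.
\end{equation}
The Liouville functional $I[\sigma,\phi]=\oint(2\cK\phi-u^2)$ has the variation
\begin{equation}
\delta I=\oint\Big\{\left[H^{AB}+u^Au^B-(H+\tfrac12u^2)\sigma^{AB}\right]\delta\sigma_{AB}+2(\cK+H)\delta\phi\Big\}.
\end{equation}
Therefore
\begin{equation}
\frac\Xi\kappa=2\delta A+4\alpha\,\delta I+4\alpha\int_\Sigma d^2x\;p^2e^{2\phi}\,\delta\!\left(\sqrt\sigma\,e^{-2\phi}\right).\label{XiGB}
\end{equation}

Two constraints make the last term exact. First, $A$ and $I$ are invariant under diffeomorphisms of $\Sigma$. Property (b), with $\eta^A=D^A(p^2e^{2\phi})$, then implies that
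\begin{equation}
p^2e^{2\phi}\ \text{is constant on }\Sigma.\label{codazzi}
\end{equation}
Second, the metric field equations \cite{Fernandes,Hennigar} can be written as
\begin{equation}
G^\mu_\nu+\alpha\left(\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}Y^{\nu_3}_{\mu_3}+2\delta^{\mu\mu_1\mu_2}_{\nu\nu_1\nu_2}Y^{\nu_1}_{\mu_1}Y^{\nu_2}_{\mu_2}\right)=\tfrac12T^\mu_\nu,\qquad Y_{\mu\nu}=\phi_{\mu\nu}+\phi_\mu\phi_\nu+Xg_{\mu\nu}.
\end{equation}
In the $\rho\rho$ component, the Kronecker deltas exclude the index $\rho$ from all other factors. The only unbounded factor is then $Y^0_0=p/\rho+O(1)$. Its coefficient, $4\alpha(R^{12}{}_{12}+Y^A_A)$, must vanish on $\Sigma$, which gives
\begin{equation}
\cK+D^2\phi=p^2.\label{liouville}
\end{equation}

Integrating (\ref{liouville}) gives $2\pi\chi=\oint p^2>0$, so $\Sigma$ is a topological sphere. With (\ref{codazzi}) we obtain $p^2e^{2\phi}=4\pi/\oint e^{-2\phi}$. Hence (\ref{XiGB}) is exact, and
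\begin{equation}
\cS=4\pi A+8\pi\alpha\left(I[\sigma,\phi]+4\pi\ln\oint e^{-2\phi}\right)+\text{const}.
\end{equation}
This expression is invariant under shifts of $\phi$. By (\ref{codazzi}) we may therefore replace $\phi$ by $\psi=-\ln|p|$. Equation (\ref{liouville}) says that $\hat\sigma=e^{-2\psi}\sigma$ has unit curvature, so the scalar is the conformal factor that makes the horizon round. Using $\cK\sqrt\sigma=(1-\hat D^2\psi)\sqrt{\hat\sigma}$, we arrive at
\begin{equation}
\cS=4\pi A+8\pi\alpha\int_{S^2}\left(|\hat D\psi|^2+2\psi\right)d\Omega+\cS_0,\qquad\sigma=e^{2\psi}d\Omega^2,\label{SLiouville}
\end{equation}
where $\cS_0$ is a constant.

Two classical results apply to the integral in (\ref{SLiouville}). Polyakov's formula \cite{Polyakov,OPS} states that it equals $-12\pi\ln(\det{}'\Delta/A)$ plus a universal constant. Here $\det{}'\Delta$ is the zeta-regularized determinant of $-D^2$ on $\Sigma$, without the zero mode. The entropy is thus a function of the intrinsic geometry of the horizon alone:
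\begin{equation}
\boxed{\cS=4\pi A-96\pi^2\alpha\,\ln\frac{\det{}'\Delta}{A}+\text{const}.}\label{Sdet}
\end{equation}
Onofri's inequality \cite{Onofri} states that the same integral is at least $4\pi\ln(A/4\pi)$, with equality exactly when $\sigma$ is round. For $\alpha>0$ this gives
\begin{equation}
\cS-\cS_0\ \ge\ 4\pi A+32\pi^2\alpha\ln\frac A{4\pi},
\end{equation}
and the inequality is reversed for $\alpha<0$. The right-hand side is the entropy of \cite{LuPang,BK}, which also follows from (\ref{Sodd}). It is attained by round horizons and by no others.

This example shows why uniformity is a hypothesis of (\ref{uniformlaw}). On any family in which $\det{}'\Delta$ varies at fixed area, $\Xi$ is not proportional to $\delta A$. No change of the temperature, such as those of \cite{Hajian,Liska}, can then restore the area law.

Related structures are known for the trace anomaly, whose induced action has the same form as this theory. Logarithmic corrections to the Wald entropy were linked to a four-dimensional uniformization problem in \cite{Aros}, and a dilaton action on the entangling surface appears in \cite{Solodukhin}.

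\section{Conclusions}\label{sec6}

We have derived the entropy variation (\ref{master}) for static and circular black holes of shift-symmetric beyond Horndeski theories, without requiring the scalar to be smooth at the bifurcation surface. On uniform horizons it reduces to $4\pi Z_h\delta A$ with $Z_h$ constant, so the formula known for homogeneous spherical metrics needs neither homogeneity nor spherical symmetry. Parity controls the rest. With parity symmetry and $p\,\Gamma\ne0$, the horizon must be uniform, and charged spherical families admit an entropy at the Hawking temperature only when it is proportional to the area. Parity-violating couplings tie $X_h$ to the area and lead to (\ref{Sodd}). They also allow the scalar to vary along the horizon, and in Gauss-Bonnet gravity this produces the shape-dependent entropy (\ref{Sdet}).

These results have three limitations. First, we have not constructed new solutions. Our statements hold for any solutions that satisfy the assumptions of Section \ref{sec2}, and in some theories the horizon constraints may obstruct rotation. Second, we have not treated scalars that are linear in time, divergent $X$, or horizons with zero or infinite surface gravity, such as that of the $F_5$ example in \cite{BK}. Third, we make no claim about stability, which is known to be problematic for spherical Horndeski black holes with $X_h\neq0$ \cite{MTT,DT}. The extension of (\ref{master}) to time-dependent scalars, and hence to primary hair, is a natural next step.

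\end{document}
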